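\documentclass[12pt]{amsart}

\usepackage{amssymb, amscd}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\DM}{\operatorname{DM}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Hom}{\operatorname{Hom}}
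\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[Unramified cohomology and the theorem of the cube]{Unramified cohomology, holomorphic forms and the theorem of the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F43, 14C25, 14F42, 11E04}
\keywords{unramified cohomology, theorem of the cube, zero-cycles, Pfister form, Rost motive}

\begin{abstract}
We show that the natural analogue of the theorem of the cube for unramified cohomology fails, by an exponential margin.
If $E$ is a complex elliptic curve with good reduction at $2$, then for every $d$ there are a smooth projective variety $T$
and a nonzero class in $H^{k}_{nr}(E^{d}\times T, \Z/2)$, with $k\leq 2\log_{2}d+8$,
which vanishes whenever one of the $d$ coordinates is zero.
In the same way, very general Calabi--Yau complete intersections of quadrics of dimension $d$
acquire nonconstant unramified cohomology in degree $O(\log d)$.
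Thus unramified cohomology of degree $k$ is sensitive to holomorphic forms whose degree is exponential in $k$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In low degree, the unramified cohomology $H^{k}_{nr}(X,\QZ)$ of a smooth complex projective variety $X$
is closely tied to the singular cohomology of $X$ in about the same degree.
When $\CH_{0}(X)$ is small, it is the torsion of $H^{3}(X,\Z)$ for $k=2$ (Artin--Mumford \cite{A-M}),
and it measures the nonalgebraic classes in $H^{4}(X,\Z)$ for $k=3$ (Colliot-Th\'el\`ene--Voisin \cite{CT-V}).
For $k=4$ it is described by $H^{5}(X,\Z)$ and cycles of codimension $3$ (\cite{Vo}, \cite{Ma1}).
For general $k$, Ma \cite{Ma2} constructed a filtration whose first piece is a subquotient of $H^{k+1}(X,\Z)$,
and asked for the geometric meaning of the whole group when $k\geq 5$. See also Schreieder \cite{Sc2}.
When $\CH_{0}(X)$ is large, holomorphic $k$-forms are a further source of unramified classes, again of degree $k$ (\cite{B-E}, \cite{FKW}).

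These results suggest that $H^{k}_{nr}$ only sees the part of the motive of $X$ whose cohomological degree is at most about $k$.
In this article we show that this is far from true.

The simplest test is the theorem of the cube.
Let $X=X_{1}\times\cdots\times X_{d}$ with base points $o_{i}\in X_{i}$, and let $T$ be another smooth projective variety.
We call a class on $X\times T$ \emph{reduced} if it vanishes on each of the $d$ faces $\{x_{i}=o_{i}\}$.
By the K\"unneth formula, reduced classes in $H^{k}(X\times T,\Z/2)$ are zero when $d>k$.
The same follows for $H^{k}_{nr}(X\times T,\Z/2)$ when $k\leq 2$, since this group is then a quotient of $H^{k}$.
For line bundles the corresponding statement is the theorem of the cube.
For cycles of higher codimension with rational coefficients it is predicted by the conjectures of Bloch--Beilinson and Beauville \cite{Be}.

Let $\oo\subset\C$ be a discrete valuation ring with perfect residue field of characteristic $2$.
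A \emph{model} of $X$ is a smooth projective scheme $\mathcal{X}$ over such a ring with $\mathcal{X}_{\C}\simeq X$.
If a model exists, we say that $X$ has \emph{good reduction at $2$}.
This holds, for instance, for every elliptic curve whose $j$-invariant is transcendental or an algebraic integer.

\begin{theorem}\label{main1}
Let $X_{1}$ be a smooth complex projective variety with $p_{g}(X_{1})>0$ and good reduction at $2$.
There is a constant $c$ with the following property.
For every $d\geq 1$ there exist a smooth complex projective variety $T$ and a nonzero reduced class in
\begin{equation*}
H^{k}_{nr}(X_{1}^{d}\times T, \Z/2), \qquad k\leq 2\log_{2}d+c.
\end{equation*}
When $X_{1}$ is an elliptic curve, one can take $c=8$.
\end{theorem}

These classes stay nonzero with $\QZ$-coefficients.
They live on a direct summand of the motive of $X_{1}^{d}\times T$ which has no singular cohomology below degree $d$.
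So for large $d$ they are unrelated to $H^{k}$ and $H^{k+1}$, and in particular to the first piece of Ma's filtration.
In terms of $0$-cycles, a class of degree $k$ can pair nontrivially with a product of about $2^{k/2}$ cycles of degree $0$.
Such a product lies exponentially deep in the conjectural Bloch--Beilinson filtration.

Theorem \ref{main1} follows from a result which applies to a single variety.
A \emph{quadratic chart of size $n$} is an open subscheme $\mathcal{U}$ of a model which meets the special fiber
and is isomorphic to a closed subscheme of $\A^{n}_{\oo}$ defined by equations of degree $\leq 2$.
Every model has a quadratic chart: take an affine open subset and introduce new variables for monomials.

\begin{theorem}\label{main2}
Let $X$ be a smooth complex projective variety with $p_{g}(X)>0$,
and let $\mathcal{U}$ be a quadratic chart of size $n$ in a model of $X$. Put
\begin{equation*}
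k=\Big\lceil \log_{2}\binom{n+2}{2}\Big\rceil+3.
\end{equation*}
Then there exist a finitely generated extension $F/\C$ and $\alpha\in H^{k}_{nr}(X_{F},\Z/2)$ such that
\begin{equation*}
\alpha\neq f_{1}^{\ast}\alpha+\cdots+f_{l}^{\ast}\alpha \qquad \textrm{in} \ \ H^{k}(F(X),\Z/2)
\end{equation*}
for all non-dominant $\oo$-morphisms $f_{1},\dots,f_{l}\colon\mathcal{U}\to\mathcal{U}$, $l\geq 0$.
\end{theorem}

The degree is thus bounded by the logarithm of the number of variables needed to write down $X$.
This also rules out a Lefschetz theorem for unramified cohomology over extension fields,
the setting of \cite{Me} and \cite{ACTP}.
A very general Calabi--Yau complete intersection of quadrics of dimension $d$ has the cohomology of projective space below degree $d$,
but it acquires nonconstant unramified classes in degree $\leq 2\log_{2}d+8$ (Example \ref{ex: c.i.}).

The class $\alpha$ is the product of a generic symbol $\beta$ and a generic quadratic polynomial $s$ on the chart.
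It is unramified for the reason discovered by Colliot-Th\'el\`ene and Ojanguren \cite{CT-O} (see also \cite{Sc1}):
$\beta$ vanishes along the divisor of $s$.
We arrange this by putting the divisor in a generic quadric, as in Colliot-Th\'el\`ene--Levine \cite{CT-L},
and embedding that quadric generically in the Pfister quadric of $\beta$.
Such embeddings are due to Hoffmann \cite{Ho} and Hoffmann--Izhboldin \cite{H-I},
and Vishik \cite{Vi} used them to find symbols killed by a given anisotropic variety.
Their results show that $\beta$ survives. We need the finer fact that $\beta\cup(s)$ is not constant.
It is proved in \S\ref{sec:embedding} and \S\ref{sec:proof} with the Rost motive and the Milnor operations (\cite{Voe}, \cite{OVV}),
which reduce it to a calculation of Chow groups.
The last step uses differential forms in characteristic $2$, following Totaro \cite{To}.

\begin{remark}
We do not obtain a description of the whole group $H^{k}_{nr}$, and the method is confined to the prime $2$.
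We also do not know whether, for fixed $k\geq 3$, reduced classes of degree $k$ vanish for all sufficiently large $d$.
Theorem \ref{main1} says that a bound of this kind would have to be at least exponential in $k$.
\end{remark}

\textbf{Notation.}
Varieties are integral. From now on cohomology and motives have coefficients $\Z/2$, and $\Ch=\CH/2$.
Motivic cohomology is written $H^{p,q}$, the unit motive is $\one$, and $M\{i\}=M(i)[2i]$.
The class of a unit $a$ in $H^{1}$ or $H^{1,1}$ is $(a)$.

\section{Motivic cohomology}\label{sec:prelim}

This section collects the tools that we need. All fields here have characteristic $0$.

\subsection{Unramified cohomology}

Let $\HH^{k}$ be the Zariski sheaf associated to \'etale cohomology of degree $k$.
For a smooth variety $W$, the group $H^{k}_{nr}(W)=H^{0}(W,\HH^{k})$ consists of the classes over the function field
with no residue along any divisor of $W$ (\cite{B-O}).
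By the Milnor conjecture, multiplication by $\tau\in H^{0,1}$ gives an exact sequence
\begin{equation}\label{eqn: tau}
0\to H^{k,k-1}(W)\stackrel{\tau}{\to}H^{k,k}(W)\to H^{0}(W,\HH^{k})\to H^{k+1,k-1}(W),
\end{equation}
and $H^{k,k}(W)$ is \'etale cohomology. This holds for smooth simplicial schemes as well (\cite{Voe} \S 6, \cite{OVV} \S 2).

\begin{lemma}\label{lem: projective T}
Let $X$ be a smooth complex projective variety and let $X_{i}\subset X$ be smooth closed subvarieties.
Suppose that for some finitely generated $F/\C$ there is a nonzero class in $H^{k}_{nr}(X_{F})$ which vanishes on every $(X_{i})_{F}$.
Then there are a smooth complex projective variety $T$ and a nonzero class in $H^{k'}_{nr}(X\times T)$, $k'\leq k$,
which vanishes on every $X_{i}\times T$.
\end{lemma}

\begin{proof}
Choose a pair $(F,\alpha)$ as in the hypothesis of minimal degree $k'$, and a smooth projective model $T$ of $F$.
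For a prime divisor $D\subset T$, the residue along $X\times D$ defines a map
$H^{k'}_{nr}(X_{F})\to H^{k'-1}_{nr}(X_{\C(D)})$ which is functorial in $X$.
By minimality it kills $\alpha$. Hence $\alpha$ is unramified on $X\times T$.
\end{proof}

\subsection{The Rost motive}\label{ssec: Rost}

Let $K$ be a field and $r\geq 3$. We put
\begin{equation*}
L=K(t_{1},\dots,t_{r}),\quad L'=L(\sqrt{t_{1}}),\quad m=2^{r-1},\quad b=m-1.
\end{equation*}
Let $\beta=(t_{1})\cup\cdots\cup(t_{r})\in H^{r}(L)$.
Let $(V,\pi)$ be the Pfister form $\bigotimes_{i}\langle 1,-t_{i}\rangle$, of dimension $2m$,
and let $1\in V$ be its first basis vector.
An extension of $L$ kills $\beta$ if and only if it makes $\pi$ isotropic, and $\pi$ is then hyperbolic. This happens over $L'$.

Let $P_{\beta}$ be the norm quadric of $\beta$, of dimension $b$, and let $\CC$ be the motive of its \v{C}ech simplicial scheme.
Let $G$ be a component of the variety of $m$-dimensional isotropic subspaces of $V$, with tautological bundle $\mathcal{W}$.
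We use the following known facts.
\begin{itemize}
\item[(R1)] There is a direct summand $R$ of $M(P_{\beta})$, the Rost motive, with $R_{L'}\simeq\one\oplus\one\{b\}$ and a distinguished triangle
\begin{equation*}
\CC\{b\}\to R\to\CC\stackrel{\mu}{\to}\CC\{b\}[1]
\end{equation*}
(\cite{Voe} \S 4). We also write $\mu$ for the induced operator on cohomology.
\item[(R2)] $M(G)$ is a direct sum of motives $R\{i\}$, $i\geq 0$, one of which is $R$ (\cite{PSZ} Theorem 5.17).
\item[(R3)] $\Ch^{i}(R)=0$ for $0<i<2^{r-2}$ (Rost; see \cite{K-M} \S 8).
With (R2), this shows that $\Ch^{i}(G)\to\Ch^{i}(G_{L'})$ is injective for $i<2^{r-2}$.
\item[(R4)] $G_{L'}$ is cellular, and $c_{i}(V/\mathcal{W})=0$ in $\Ch^{i}(G_{L'})$ for $i>0$ (\cite{EKM} \S 86).
\end{itemize}

\begin{lemma}\label{lem: mu square}
Let $a$ be a unit on a smooth $L$-variety $S$ such that $\beta\cup(a)=0$ in $H^{r+1}(L(S))$.
Then $\mu^{2}\cdot(a)=0$ in $H^{4b+3,2b+1}(M(S)\otimes\CC)$.
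\end{lemma}

\begin{proof}
By \eqref{eqn: tau} we have $\beta=\tau\delta$ on $\CC$, with $0\neq\delta\in H^{r,r-1}(\CC)$.
Let $\mathsf{Q}_{i}$ be the Milnor operation of bidegree $(2^{i+1}-1,2^{i}-1)$, and put
\begin{equation*}
\nu=\mathsf{Q}_{r-1}\cdots\mathsf{Q}_{0}\,\delta\in H^{4b+2,2b}(\CC).
\end{equation*}
We recall the standard proof that $\nu\neq 0$.
Let $\tilde{\CC}$ be the cone of $\CC\to\one$.
Then $H^{p,q}(\tilde{\CC})=0$ for $p\leq q+1$,
and $\mathsf{Q}_{i}$ is an exact differential on $H^{\ast,\ast}(\tilde{\CC})$ for $i\leq r-1$ (\cite{Voe} \S 3, \S 6).
The image $\tilde{\delta}\in H^{r+1,r-1}(\tilde{\CC})$ of $\delta$ is nonzero.
If $\mathsf{Q}_{i}$ kills $\mathsf{Q}_{i-1}\cdots\mathsf{Q}_{0}\tilde{\delta}$, then this class is $\mathsf{Q}_{i}$ of a class with $p-q=1$, and so is zero.
By induction $\nu\neq 0$.
Since $H^{p,q}(R)=0$ for $p>2q$, two applications of (R1) show that $\nu\in\mu^{2}\cdot H^{0,0}(\CC)$. Thus $\nu=\mu^{2}\cdot 1$.

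By the hypothesis and \eqref{eqn: tau}, we have $\beta\cup(a)=\tau u$ with $u\in H^{r+1,r}(S)$.
The injectivity of $\tau$ in \eqref{eqn: tau} gives $u=\delta\cup(a)$ on $M(S)\otimes\CC$.
The operations $\mathsf{Q}_{i}$ are stable, so they commute with multiplication by $(a)$.
Therefore $\mu^{2}\cdot(a)$ is the pullback of
$\mathsf{Q}_{r-1}\cdots\mathsf{Q}_{0}u\in H^{4b+3,2b+1}(S)$. This group is zero because $S$ is smooth.
\end{proof}

\subsection{Cohomology modulo a proper morphism}\label{ssec: h}

We use a relative version of the isotropic localization of \cite{Vi}.
We work in the categories $\DM(-)$ of \cite{C-D}, which have the six operations,
and in which Borel--Moore homology is given by higher Chow groups.

Let $\A$ be an affine space of dimension $N$ over $L$, let $f\colon Q\to\A$ be proper,
and let $f_{j}\colon Q^{j}\to\A$ be its $j$-th fiber power.
The objects $f_{j\ast}f_{j}^{!}\one$, $j\geq 1$, form the bar resolution of $\one$ for the comonad $f_{\ast}f^{!}$.
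Let $\GG$ be its colimit and let $\FF$ be the cone of $\GG\to\one$.
For a smooth morphism $w\colon W\to\A$ and $M\in\DM(L)$, we put
\begin{equation*}
h^{p,q}(W;M)=\Hom_{\DM(W)}(M_{W},w^{\ast}\FF(q)[p]),\qquad h^{p,q}(W)=h^{p,q}(W;\one).
\end{equation*}
Then $h^{p,q}(W;M(Z))=h^{p,q}(W\times Z)$ for smooth $Z$.
This theory is homotopy invariant, is a module over motivic cohomology, and has Gysin sequences for vector bundles.
It receives a natural map from $H^{p,q}(M(W)\otimes M)$.
For a smooth projective $L$-variety $Z$ we write
\begin{equation*}
C(Z)=\operatorname{Coker}\big(\pr_{1\ast}-\pr_{2\ast}\colon \Ch_{N-1}(Q^{2}\times Z)\to\Ch_{N-1}(Q\times Z)\big).
\end{equation*}

\begin{lemma}\label{lem: h}
Let $W$ be equidimensional and smooth over $\A$.
\begin{enumerate}
\item We have $h^{p,q}(W)=0$ for $p>2q$, and $h^{2q,q}(W)$ is the quotient of $\Ch^{q}(W)$ by the cycles coming from $W\times_{\A}Q$.
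\item Let $W'\subset W$ be closed. If $Q$ has a rational point over the residue field of every point of $W'$,
then $h^{p,q}(W)\simeq h^{p,q}(W\setminus W')$.
\item For $Z$ smooth projective of dimension $z$ there is a map
\begin{equation*}
\partial\colon h^{2z+1,z+1}(\A\times Z)\to C(Z)
\end{equation*}
compatible with pushforward to $\Spec L$ and with finite extensions of $L$.
Suppose that $f$ has a section, with image $D$, over a hyperplane $H=\{a=0\}$.
Then the class $(a)\in h^{1,1}(\A\setminus H)=h^{1,1}(\A)$ satisfies $\partial(a)=[D]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Filter $\FF$ by skeleta. The contribution of the $j$-th layer, $j\geq 0$, to $h^{p,q}(W)$ is
\begin{equation*}
\CH_{\dim W-q}(W\times_{\A}Q^{j},\,2q-p-j;\,\Z/2).
\end{equation*}
It vanishes when $2q-p-j<0$. This gives (1).

The bar resolution splits after applying $f^{!}$, and $f^{!}$ commutes with colimits.
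So $f^{!}\FF=0$, and $g^{!}\FF=0$ for every morphism $g$ which factors through $f$.
In (2), we can stratify $W'$ so that each stratum maps to $\A$ through $Q$.
Since $w^{\ast}$ and $w^{!}$ agree up to a twist, cohomology with support in $W'$ vanishes.

The same filtration identifies $C(Z)$ with the cohomology of $\GG$ on $\A\times Z$ in bidegree $(2z+2,z+1)$.
We define $\partial$ by the connecting morphism $\FF\to\GG[1]$.
To compute $\partial(a)$, compare the localization sequences of $\GG$, $\one$ and $\FF$ for $H\subset\A$.
The boundary of $(a)$ is $[H]\in H^{2,1}_{H}(\A)$.
By (2) it lifts uniquely to the cohomology of $\GG$ with support in $H$, and $\partial(a)$ is the image of this lift.
The cycle $[D]$ is such a lift.
\end{proof}

\section{Generic embedding in a Pfister form}\label{sec:embedding}

Let $K$ be a field of characteristic $0$, let $\A$ be an affine space of dimension $N$ over $K$,
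and let $E$ be a $K$-vector space of dimension $e\geq 2$.
Let $q$ be a quadratic form on $E$ whose coefficients are regular functions on $\A$,
and let $Q\subset\proj(E)\times\A$ be its zero locus.
Let $B\subset\A$ be the complement of finitely many hyperplanes, over each of which $Q$ has a section.
We assume that $q(v_{0})$ is a unit on $B$ for some $v_{0}\in E$.

Choose $r$ with $2^{r-2}\geq e$, so that $m\geq 2e$.
We use the notation of \S\ref{ssec: Rost}, extend scalars from $K$ to $L$, and apply \S\ref{ssec: h} to $Q\to\A$.
Let $S\to B$ be the scheme of injective linear maps
\begin{equation}\label{eqn: S}
\iota\colon E\to V,\qquad \iota(v_{0})=1,\qquad \pi\circ\iota=q/q(v_{0}).
\end{equation}
It is smooth over $B$, because $\iota\mapsto\pi\circ\iota$ is a submersion at injective maps.
By Witt's theorem its geometric fibers are homogeneous under the stabilizer of $1$ in ${\rm O}(V)$.
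The same holds with ${\rm SO}(V)$, since $\iota(E)^{\perp}$ contains anisotropic vectors.
So $S$ is a smooth and geometrically integral $L$-variety.

\begin{proposition}\label{prop: embedding}
Let $a$ be a unit on $B$ such that $\beta\cup(a)=0$ in $H^{r+1}(L(S))$.
Then the class $(a)\in h^{1,1}(B_{L'})$ lies in the image of
\begin{equation*}
h^{2b+1,b+1}(B\times P_{\beta})\to h^{1,1}(B)\to h^{1,1}(B_{L'}),
\end{equation*}
where the first map is the pushforward.
\end{proposition}

The idea is that once $\pi$ is split, $S$ differs from a linear Stiefel variety only where $q$ is isotropic, and $h$ does not see this difference.

\subsection{Cohomology of $S$}

Let $G'$ be one of $G$, $G_{L'}$, or an $L'$-point of $G$. Put $B_{0}=B\times G'$.
For $1\leq j\leq e-1$, let $B_{j}\to B_{0}$ be the scheme of tuples $(u_{1},\dots,u_{j})$ in $V/\mathcal{W}$
such that $1,u_{1},\dots,u_{j}$ are linearly independent.
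Note that $1\notin\mathcal{W}$, as $\pi(1)=1$.

\begin{lemma}\label{lem: linear}
There is an isomorphism $h^{p,q}(S\times G')\simeq h^{p,q}(B_{e-1})$,
compatible with pullback from $B_{0}$ and with change of $G'$.
\end{lemma}

\begin{proof}
Let $S^{\circ}\subset S\times G'$ be the open set where $E\to V/\mathcal{W}$ is injective.
At a point outside $S^{\circ}$ there is a vector $v\neq 0$, defined over the residue field, with $\iota(v)\in\mathcal{W}$.
Then $q(v)=0$. So $h^{p,q}(S\times G')\simeq h^{p,q}(S^{\circ})$ by Lemma \ref{lem: h} (2).

Extending $v_{0}$ to a basis of $E$ gives a morphism $S^{\circ}\to B_{e-1}$.
The lifts to $V$ of an injective map $E\to V/\mathcal{W}$ which send $v_{0}$ to $1$
form a torsor under $\Hom(E/\langle v_{0}\rangle,\mathcal{W})$.
As $\mathcal{W}$ is isotropic, $\iota\mapsto\pi\circ\iota$ is affine linear on this torsor.
Its linear part maps onto the quadratic forms vanishing at $v_{0}$,
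because $\mathcal{W}\simeq(V/\mathcal{W})^{\vee}\to E^{\vee}$ is surjective.
Hence $S^{\circ}\to B_{e-1}$ is a torsor under a vector bundle.
\end{proof}

The scheme $B_{j}$ is an affine bundle over the complement of the zero section in a vector bundle of rank $m-j$ on $B_{j-1}$.
So we have the Gysin sequence
\begin{multline}\label{eqn: Gysin}
h^{p-2(m-j),\,q-(m-j)}(B_{j-1})\to h^{p,q}(B_{j-1})\to h^{p,q}(B_{j})\\
\to h^{p+1-2(m-j),\,q-(m-j)}(B_{j-1}),
\end{multline}
whose first map is multiplication by $c_{m-j}(V/\mathcal{W})$.

\begin{lemma}\label{lem: surjective}
The pullback $h^{p,q}(B;R)\to h^{p,q}(S;R)$ is surjective when $p=2q$ and when $(p,q)=(2m-1,m)$.
\end{lemma}

\begin{proof}
By (R2) this map is a direct summand of $h^{p,q}(B\times G)\to h^{p,q}(S\times G)$.
When $p=2q$, the last term of \eqref{eqn: Gysin} vanishes by Lemma \ref{lem: h} (1). This proves the first case.
If moreover $q<e$, the first term also vanishes, since $q-(m-j)<0$. Thus for each of the three choices of $G'$,
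\begin{equation}\label{eqn: low degree}
h^{2i,i}(B_{0})\simeq h^{2i,i}(B_{j}) \qquad (i,j<e).
\end{equation}

Next we claim that
\begin{equation}\label{eqn: injective}
h^{2i,i}(B\times G)\to h^{2i,i}(B\times G_{L'}) \quad \textrm{is injective for } i<e.
\end{equation}
Since $B$ is open in an affine space, the source is a quotient of $h^{0,0}(B)\otimes\Ch^{i}(G)$.
Since $G_{L'}$ is cellular, the target is $h^{0,0}(B_{L'})\otimes\Ch^{i}(G_{L'})$.
The group $h^{0,0}(B)$ is $\Z/2$ modulo the degrees of the closed points on the generic fiber of $Q$.
It does not change over $L'$, because $Q$ is defined over $K$ and both $L$ and $L'$ are purely transcendental over $K$.
So \eqref{eqn: injective} follows from (R3).

Now let $y\in h^{2m-1,m}(S;R)$. We first show that $y_{L'}$ comes from $h^{2m-1,m}(B_{L'};R)$.
As $R_{L'}=\one\oplus\one\{b\}$, we need the surjectivity of $h^{p,q}(B_{L'})\to h^{p,q}(S_{L'})$
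for $(p,q)=(2m-1,m)$ and $(1,1)$.
Take for $G'$ an $L'$-point. In these two cases the last term of \eqref{eqn: Gysin} is $h^{2i,i}(B_{j-1})$
with $i=j>0$ and with $i=1-(m-j)<0$, respectively.
It vanishes in both cases, by \eqref{eqn: low degree} and Lemma \ref{lem: h} (1).

Finally take $G'=G$. We show by induction on $j$ that a class $x\in h^{2m-1,m}(B_{j})$ comes from $B_{0}$
provided that $x_{L'}$ comes from $(B_{0})_{L'}$.
The image of $x$ in the last term $h^{2j,j}(B_{j-1})$ of \eqref{eqn: Gysin} vanishes over $L'$.
By \eqref{eqn: low degree} and \eqref{eqn: injective} it is zero. So $x$ comes from a class $x'$ on $B_{j-1}$.
By (R4), the pullback from $B_{j-1}$ to $B_{j}$ is injective over $L'$.
Hence $x'_{L'}$ comes from $(B_{0})_{L'}$, and the induction applies to $x'$.

It follows that $y$ comes from $h^{2m-1,m}(B\times G)$. Projecting to the summand $R$ finishes the proof.
\end{proof}

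\subsection{Proof of Proposition \ref{prop: embedding}}

The triangle (R1) gives exact sequences
\begin{equation}\label{eqn: Rost sequence}
h^{p,q}(S;R)\to h^{p-2b,q-b}(S;\CC)\stackrel{\mu}{\to}h^{p+1,q}(S;\CC).
\end{equation}
By Lemma \ref{lem: mu square} we have $\mu^{2}\cdot(a)=0$ in $h^{4b+3,2b+1}(S;\CC)$.

Take $(p,q)=(4b+2,2b+1)$.
By Lemmas \ref{lem: surjective} and \ref{lem: h} (1), the first term of \eqref{eqn: Rost sequence} is a quotient of $\Ch^{2b+1}(B\times P_{\beta})$.
This is zero, because $\dim P_{\beta}=b$ and $B$ is open in an affine space. Hence $\mu\cdot(a)=0$.

Now take $(p,q)=(2b+1,b+1)=(2m-1,m)$.
By \eqref{eqn: Rost sequence} and Lemma \ref{lem: surjective}, the class $(a)\in h^{1,1}(S;\CC)$ is the image of some
\begin{equation*}
w\in h^{2b+1,b+1}(B;R)\subset h^{2b+1,b+1}(B\times P_{\beta}).
\end{equation*}
An $L'$-point of $P_{\beta}$ gives a morphism $M(\Spec L')\to\CC$.
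Moreover $S_{L'}\to B_{L'}$ has a section.
Indeed, when $G'$ is an $L'$-point, $B_{e-1}\to B_{0}$ has a constant section, and it lifts to $S^{\circ}$ because $B$ is affine.
Pull back along these two maps.
We find that $(a)\in h^{1,1}(B_{L'})$ is the image of $w$ under the map induced by
\begin{equation*}
M(\Spec L')\{b\}\to\CC\{b\}\to R\to M(P_{\beta}).
\end{equation*}
This morphism is an element of $\Ch_{b}((P_{\beta})_{L'})=\Z/2$.
So it induces either zero or the pushforward followed by extension to $L'$.
In both cases the proposition follows. \qed

\section{Proof of the theorems}\label{sec:proof}

\subsection{A family of quadrics}\label{ssec: family}

Let $K$ be a field of characteristic $0$ and $A=K[x_{0},\dots,x_{n}]$.
Let $Y\subset\proj^{n}$ be the subscheme defined by an ideal $I$ generated by quadratic forms,
and put $U=Y\cap\{x_{0}\neq 0\}$. We fix a point $y_{0}\in U(K)$.

Let $E=A_{2}^{\vee}$, so that $e=\binom{n+2}{2}$.
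We regard $Y$ as a subscheme of $P=\proj(E)$ by the Veronese embedding.
The line bundle $\OO_{P}(1)|_{Y}$ is then a square.
Let $\Lambda\subset{\rm Sym}^{2}A_{2}$ be the preimage of $I_{4}\subset A_{4}$.
It is a space of quadratic forms on $E$ whose common zero set is $Y$. We put
\begin{equation*}
\A=A_{2}\times A_{2}\times\Lambda\ni(s,s',\lambda),\qquad q=ss'+\lambda,
\end{equation*}
and write $N=\dim\A$ and $Q\subset P\times\A$ as before.
The projection $Q\to P$ is flat. Over $P\setminus Y$ its fibers are affine spaces.
Over $y\in Y$ the fiber is the union of two hyperplanes
\begin{equation*}
D(y)=\{s(y)=0\},\qquad D'(y)=\{s'(y)=0\}.
\end{equation*}
A point $y\in U(K)$, normalized by $x_{0}=1$, is a vector in $E$,
and it gives a section of $Q\to\A$ over each of these two hyperplanes.
So \S\ref{sec:embedding} applies with $v_{0}=y_{0}$, and we obtain the variety $S$ of \eqref{eqn: S}.
Its function field does not change if we remove further hyperplanes from $B$.

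Let $p\colon\mathcal{Z}\to\Hilb^{2}(Y)$ be the universal subscheme of length $2$, with its projection $g\colon\mathcal{Z}\to Y$.
We define
\begin{equation*}
\theta\colon\Ch_{1}(\Hilb^{2}(Y))\to\Ch_{0}(U),\qquad
\theta(\Gamma)=g_{\ast}p^{\ast}\big(c_{1}(p_{\ast}\OO_{\mathcal{Z}})\cap\Gamma\big)\big|_{U}.
\end{equation*}

\begin{lemma}\label{lem: secant}
Let $v\neq v'$ be points of $P\setminus Y$ over some field.
Suppose that the linear forms $\lambda\mapsto\lambda(v)$ and $\lambda\mapsto\lambda(v')$ on $\Lambda$ are proportional.
Then the line through $v$ and $v'$ is spanned by a subscheme of $Y$ of length $2$.
\end{lemma}

\begin{proof}
For some $c\neq 0$, the form $\lambda\mapsto\lambda(v)-c\lambda(v')$ on ${\rm Sym}^{2}A_{2}$
descends to a linear form $\varphi$ on $A_{4}/I_{4}$.
Let $A/J$ be the Gorenstein algebra of socle degree $4$ defined by $\varphi$.
Then $J_{2}$ consists of the elements of $A_{2}$ which vanish at $v$ and $v'$, and $I_{2}\subset J_{2}$.
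So the Hilbert function of $A/J$ has the form $(1,h,2,h,1)$.
Macaulay's bound from degree $2$ to degree $3$ gives $h\leq 2$, and hence $h=2$.
Therefore $J_{1}$ defines a line in $\proj^{n}$, and $J_{2}$ is the space of quadrics through a subscheme $Z$ of length $2$ of this line.
The inclusion $I_{2}\subset J_{2}$ gives $Z\subset Y$, and the span of $Z$ in $P$ is $\proj(J_{2}^{\perp})$.
\end{proof}

\begin{lemma}\label{lem: psi}
There is a homomorphism $\psi\colon\Ch_{N-1}(Q)\to\Ch_{0}(U)$, compatible with field extensions, with the following properties.
\begin{enumerate}
\item It kills the fibers of $Q\to P$ over closed points, and $\psi(D(y))=\psi(D'(y))=[y]|_{U}$ for closed points $y\in Y$.
\item It sends the image of $\pr_{1\ast}-\pr_{2\ast}\colon\Ch_{N-1}(Q^{2})\to\Ch_{N-1}(Q)$ into the image of $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The part $Q_{Y}$ of $Q$ over $Y$ is the union of two vector bundles of rank $N-1$.
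Their intersection is cut out in each of them by a section of $\OO_{P}(1)|_{Y}$, which is a square.
So $\Ch_{N-1}(Q_{Y})=\Ch_{0}(Y)^{\oplus 2}$, and the pullback from $\Ch_{0}(Y)$ is the diagonal map.
Now compare the localization sequences of higher Chow groups for $Y\subset P$ and $Q_{Y}\subset Q$.
On the open parts the pullback is an isomorphism, by homotopy invariance. Hence
\begin{equation*}
\Ch_{N-1}(Q)=\big(\Ch_{0}(Y)^{\oplus 2}\oplus\Ch_{0}(P)\big)/\Ch_{0}(Y).
\end{equation*}
We set $\psi(z,z',z'')=(z+z')|_{U}$.

(2) Put $\chi=\psi\circ(\pr_{1\ast}-\pr_{2\ast})$ and consider $Q^{2}\to P\times P$.
The group $\Ch_{N-1}(Q^{2})$ is generated by the closures of generators of $\Ch_{N-1-j}(Q^{2}_{\xi})$,
where $\xi=(v,v')$ runs over the points of $P\times P$ and $j$ is the dimension of the closure of $\xi$.
Cycles lying over the diagonal are killed by $\chi$, so let $v\neq v'$.
The fiber $Q^{2}_{\xi}$ is defined by
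\begin{equation*}
s(v)s'(v)+\lambda(v)=s(v')s'(v')+\lambda(v')=0,
\end{equation*}
and has pure dimension $N-2$.
Its components are affine spaces, except in the situation of Lemma \ref{lem: secant}.
In that situation it is the product of an affine space and the cone $s(v)s'(v)=c\,s(v')s'(v')$ in $\A^{4}$.
The complement of the plane $s(v)=s(v')=0$ in this cone is a line bundle over $\A^{2}\setminus 0$.
So there are two kinds of generators.

\emph{First kind: $j=1$, and the generator is a component of $Q^{2}_{\xi}$.}
Let $\Gamma$ be the normalization of the closure of $\xi$.
The generator is the generic fiber of $\mathcal{T}\cap\mathcal{T}'$,
where $\mathcal{T},\mathcal{T}'\subset\Gamma\times\A$ are irreducible components of the pullbacks of $Q$ by $v$ and $v'$.
Every other component of $\mathcal{T}\cap\mathcal{T}'$ has dimension $N-1$ and lies over a closed point of $\Gamma$.
It therefore lies over the diagonal.
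So we may replace the generator by the cycle $[\mathcal{T}\cap\mathcal{T}']$.
The divisor $\mathcal{T}'$ is defined by $q(v')$, or by $s(v')$ or $s'(v')$ if $v'\in Y$.
In each case its line bundle is a square, so $[\mathcal{T}\cap\mathcal{T}']=0$ in $\Ch_{N-1}(\mathcal{T})$.
Since $\pr_{1}$ factors through $\mathcal{T}$ on this cycle, $\pr_{1\ast}$ kills it. By symmetry, so does $\pr_{2\ast}$.

\emph{Second kind: $j=2$, the line $\ell$ through $v,v'$ is spanned by some $Z\in\Hilb^{2}(Y)$,
and the generator is $\{s|_{\ell}=0,\ \lambda(v)=0\}$.}
The Veronese variety contains no line.
So for every $Z\in\Hilb^{2}(Y)$ with span $\ell$, the space $\Lambda|_{\ell}$ has dimension $1$ and is spanned by the equation of $Z$.
Over $\Hilb^{2}(Y)$ we thus have the $\proj^{1}$-bundle $\mathcal{L}$ of lines $\ell$ and the vector bundles
\begin{equation*}
\mathcal{V}=\{s|_{\ell}=0,\ \lambda|_{\ell}=0\}\ \subset\ \mathcal{V}'=\{s|_{\ell}=0\}
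\end{equation*}
of ranks $N-3$ and $N-2$. Their fiber product $\mathcal{L}\times\mathcal{V}$ maps properly to $Q$.

Choose a smooth projective surface $\Sigma$ with generic point $\xi$ on which $v$, $v'$ and $Z$ are everywhere defined.
The closure of the generator is the image of $\mathcal{V}_{\Sigma}$.
The points $v,v'$ are sections of $\mathcal{L}_{\Sigma}$,
so their difference is rationally equivalent to the pullback of a $1$-cycle on $\Sigma$.
It therefore suffices to prove
\begin{equation}\label{eqn: theta}
\psi(\mathcal{L}\times_{\Gamma}\mathcal{V})=\theta(\Gamma)
\end{equation}
for every smooth projective curve $\Gamma\to\Hilb^{2}(Y)$.

On the $N$-dimensional variety $\mathcal{L}\times_{\Gamma}\mathcal{V}'$ the equation of $Q$ reduces to $\lambda=0$.
Its divisor is $\mathcal{L}\times_{\Gamma}\mathcal{V}+\mathcal{Z}\times_{\Gamma}\mathcal{V}'$.
The image of this divisor in $\Ch_{N-1}(Q)$ is the intersection of $Q$ with an element of $\Ch_{N}(P\times\A)=\Ch_{0}(P)$.
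So it is killed by $\psi$.
On the other hand, $\mathcal{Z}\times_{\Gamma}\mathcal{V}'$ is a subbundle of corank $1$
of the bundle of the hyperplanes $D(y)$ over $\mathcal{Z}_{\Gamma}$.
With $\mathcal{M}=g^{\ast}\OO_{P}(1)$, the quotient is
\begin{equation*}
\operatorname{Ker}(p^{\ast}p_{\ast}\mathcal{M}\to\mathcal{M})
\simeq p^{\ast}\big(\det p_{\ast}\OO_{\mathcal{Z}}\otimes{\rm Nm}(\mathcal{M})\big)\otimes\mathcal{M}^{-1}.
\end{equation*}
As $\mathcal{M}$ is a square, we obtain $\psi(\mathcal{Z}\times_{\Gamma}\mathcal{V}')=\theta(\Gamma)$. This proves \eqref{eqn: theta}.
\end{proof}

\begin{proposition}\label{prop: points}
Let $y_{1},\dots,y_{l}\in U(K)$ and $a=\prod_{i}s(y_{i})$.
If $\beta\cup(a)=0$ in $H^{r+1}(L(S))$, then $\sum_{i}[y_{i}]\in\Ch_{0}(U)$ lies in the image of $\theta$.
\end{proposition}

\begin{proof}
Let $B$ be the complement of the hyperplanes $s'(y_{0})=0$ and $s(y_{i})=0$, $0\leq i\leq l$.
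Apply Proposition \ref{prop: embedding}, and then Lemma \ref{lem: h} (2) and (3).
We find that in $C(\Spec L')$ the class $\sum_{i\geq 1}[D(y_{i})]$ is the image of a cycle in $\Ch_{N-1}(Q_{L}\times P_{\beta})$.
The components of the fibers of $Q\to P$ are affine spaces of dimension $N-1$.
So this last group is generated by the components of the fibers over closed points of $P_{L}\times P_{\beta}$.
Applying $\psi$ and Lemma \ref{lem: psi}, we obtain
\begin{equation}\label{eqn: relation}
\sum_{i\geq 1}[y_{i}]-z_{L'}\in\operatorname{Im}(\theta)\qquad\textrm{in}\ \Ch_{0}(U_{L'}),
\end{equation}
where $z\in\Ch_{0}(U_{L})$ is the image of a $0$-cycle on $Y_{L}\times P_{\beta}$.

We claim that $z=0$.
The isomorphism $\Ch_{0}(Y_{L})\simeq\Ch_{0}(Y)$ can be computed by specializing successively at $t_{r}=0,\dots,t_{1}=0$.
Let $L_{1}$ be the residue field of a closed point of $Y_{L}\times P_{\beta}$.
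The specialization of its image is a sum over the extensions to $L_{1}$ of the corresponding valuation of rank $r$ on $L$,
and each term is divisible by the ramification index.
If one of these indices were odd, the iterated residue of $\beta_{L_{1}}$ would be nonzero.
But $\beta_{L_{1}}=0$. So all the indices are even, and the claim follows.

Finally, $L'$ is purely transcendental over $K$, and $\theta$ commutes with specialization (\cite{Fu} \S 20.3).
So \eqref{eqn: relation} specializes to the assertion over $K$.
\end{proof}

\subsection{Differential forms in characteristic $2$}

The definition of $\theta$ makes sense in any characteristic.

\begin{lemma}\label{lem: char 2}
Let $X_{0}$ be a smooth projective geometrically integral variety of dimension $d$ over a perfect field of characteristic $2$,
with $H^{0}(X_{0},\Omega^{d})\neq 0$. Let $\kappa$ be its function field.
Let $U_{0}$ be a dense open subset of $X_{0}$ which is also open in a projective scheme $Y_{0}$.
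Let $\eta\in U_{0}(\kappa)$ be the generic point, and let $y_{1},\dots,y_{l}\in U_{0}(\kappa)$ lie over non-generic points of $U_{0}$.
Then $[\eta]+\sum_{i}[y_{i}]$ is not in the image of
\begin{equation*}
\theta\colon\Ch_{1}(\Hilb^{2}(Y_{0})_{\kappa})\to\Ch_{0}((U_{0})_{\kappa}).
\end{equation*}
\end{lemma}

\begin{proof}
A class $\Gamma\in\CH_{d}(X_{0}\times X_{0})$ acts on $H^{0}(X_{0},\Omega^{d})$ by
\begin{equation*}
\omega\mapsto\pr_{1\ast}({\rm cl}(\Gamma)\cup\pr_{2}^{\ast}\omega),
\end{equation*}
where ${\rm cl}$ is the cycle class in Hodge cohomology (\cite{C-R}; see \cite{To} Lemma 2.2).
The diagonal acts as the identity, and multiples of $2$ act as zero.

Let $\Gamma$ be integral. If it does not dominate the first factor, the resulting form vanishes on a dense open set, so $\Gamma$ acts as zero.
Next, suppose that $\Gamma$ is not dominant or not separable over the second factor.
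Then $\pr_{2}^{\ast}\omega$ restricts to zero on the smooth locus of $\Gamma$.
The product ${\rm cl}(\Gamma)\cup\pr_{2}^{\ast}\omega$ lies in $H^{d}_{\Gamma}(X_{0}\times X_{0},\Omega^{2d})$,
and along the smooth locus it is the Gysin image of that restriction.
Since $\Gamma$ has codimension $d$, this local cohomology group injects into its stalk at the generic point of $\Gamma$.
So $\Gamma$ again acts as zero.

Regard $\kappa$ as the function field of the second factor. We obtain a homomorphism
\begin{equation*}
\rho\colon\Ch_{0}((U_{0})_{\kappa})\to\operatorname{End}H^{0}(X_{0},\Omega^{d})
\end{equation*}
with $\rho(\eta)={\rm id}$ and $\rho(y_{i})=0$, which kills every closed point that is inseparable over $\kappa$.

It remains to see that $\rho\circ\theta=0$.
In characteristic $2$ the trace induces a map of line bundles $p_{\ast}\OO_{\mathcal{Z}}/\OO\to\OO$,
which vanishes exactly where $p$ is not \'etale.
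So $c_{1}(p_{\ast}\OO_{\mathcal{Z}})\cap\Gamma$ is represented by a $0$-cycle supported on that locus.
For a closed point $x$ of that locus, $p^{\ast}[x]$ is either twice a point or a point inseparable over $\kappa(x)$.
In both cases $\rho$ kills its image.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{main2}]
Homogenize the equations of $\mathcal{U}$ to degree $2$.
This gives $\mathcal{Y}\subset\proj^{n}_{\oo}$ with $\mathcal{Y}\cap\{x_{0}\neq 0\}=\mathcal{U}$.
Let $K_{0}$ be the fraction field of $\oo$.
We are free to replace $K_{0}$ by a finite extension in $\C$, and $\oo$ by a discrete valuation ring above it.
So we may fix $y_{0}\in\mathcal{U}(K_{0})$.
Put $r=k-1$, so that $2^{r-2}\geq e$.
Carry out the construction of \S\ref{ssec: family} over $\C$, and let $F$ be the function field of $S$.
It is finitely generated over $\C$, and it contains $t_{1},\dots,t_{r}$ and the coefficients of $s$, $s'$, $\lambda$ and $\iota$.
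We define
\begin{equation*}
\alpha=\beta\cup(s/x_{0}^{2})\in H^{k}(F(X)).
\end{equation*}

We first check that $\alpha$ is unramified.
A discrete valuation of $F(X)/F$ gives a point $y$ of $\mathcal{Y}_{F}$ over its residue field. Choose $i$ with $x_{i}(y)\neq 0$.
Then $\alpha=\beta\cup(s/x_{i}^{2})$, and the residue of $\alpha$ is $\beta$ times the order of $s/x_{i}^{2}$.
If $s(y)\neq 0$, this order is zero. If $s(y)=0$, then
\begin{equation*}
q(y)=s(y)s'(y)+\lambda(y)=0.
\end{equation*}
So $\iota(y)$ is a nonzero isotropic vector of $\pi$, and $\beta$ vanishes over the residue field.
Thus $\alpha\in H^{k}_{nr}(X_{F})$.

Put $K=K_{0}(\mathcal{X}_{K_{0}})$. Let $\eta\in\mathcal{U}(K)$ be the generic point and let $y_{i}=f_{i}(\eta)$. Then
\begin{equation*}
\alpha+\sum_{i}f_{i}^{\ast}\alpha=\beta\cup(a),\qquad a=s(\eta)\prod_{i}s(y_{i}),
\end{equation*}
and $F(X)$ is the function field of $S$ formed over $\C(X)$.
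Suppose that this class is zero.
The Galois cohomology of a function field injects under extension of an algebraically closed field of constants.
So the class is already zero with $\C$ replaced by the algebraic closure of $K_{0}$.
After a finite extension of $K_{0}$, it is zero in the function field of $S$ formed over $K$.
Proposition \ref{prop: points} then shows that $[\eta]+\sum_{i}[y_{i}]\in\Ch_{0}(\mathcal{U}_{K})$ lies in the image of $\theta$.

Let $X_{0}$ be the special fiber of $\mathcal{X}$. By semicontinuity $p_{g}(X_{0})>0$.
The local ring of $\mathcal{X}$ at the generic point of $X_{0}$ is a discrete valuation ring with fraction field $K$.
We specialize along it, using the Hilbert scheme of $\mathcal{Y}$ over $\oo$. This commutes with $\theta$.
The point $\eta$ specializes to the generic point of $X_{0}$.
The closure of $f_{i}(\mathcal{U})$ is irreducible, meets the generic fiber and is not all of $\mathcal{U}$,
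so it does not contain the special fiber.
Hence $y_{i}$ specializes to a point lying over a non-generic point of $X_{0}$.
This contradicts Lemma \ref{lem: char 2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\mathcal{U}_{1}$ be a quadratic chart of size $n_{1}$ in a model of $X_{1}$.
After enlarging $\oo$ we may choose a point $o\in\mathcal{U}_{1}(\oo)$.
Then $\mathcal{U}=\mathcal{U}_{1}^{d}$ is a quadratic chart of size $n_{1}d$ for $X=X_{1}^{d}$, and $p_{g}(X)>0$.
Theorem \ref{main2} gives $\alpha\in H^{k}_{nr}(X_{F})$.
Since $\binom{n_{1}d+2}{2}\leq\binom{n_{1}+2}{2}d^{2}$, we have
\begin{equation*}
k\leq 2\log_{2}d+\log_{2}\binom{n_{1}+2}{2}+4.
\end{equation*}
Let $p_{i}\colon X\to X$ be the map which replaces the $i$-th coordinate by $o$, and put $\Pi=\prod_{i}(1-p_{i}^{\ast})$.
The class $\Pi\alpha$ vanishes on all faces.
It is the sum of $\alpha$ and of pullbacks of $\alpha$ by non-dominant endomorphisms of $\mathcal{U}$. Hence it is nonzero.

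If $\Pi'$ is the operator defined by any other choice of base points, then $\Pi\Pi'=\Pi$.
So $\Pi'\alpha$ is nonzero too, and the choice of base points does not matter.
Lemma \ref{lem: projective T} now gives the variety $T$ and the reduced class.

For an elliptic curve, the affine Weierstrass equation becomes quadratic after we introduce a variable for $x^{2}$.
So we can take $n_{1}=3$, and $\log_{2}10+4<8$.
\end{proof}

\begin{remark}
The map $H^{k}_{nr}(-,\Z/2)\to H^{k}_{nr}(-,\QZ)$ is injective for complex varieties (\cite{CT-V}).
When $k<d$, the operator $\Pi$ kills $H^{k}(X\times T,\QZ)$ by the K\"unneth formula.
So the class of Theorem \ref{main1} does not come from singular cohomology, even with $\QZ$-coefficients.
By \eqref{eqn: tau} it maps to a nonzero reduced class in $H^{k+1,k-1}(X\times T)$.
Thus a Chow motive with no singular cohomology below degree $d$
can have motivic cohomology with $\Z/2$-coefficients in degree $O(\log d)$.
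\end{remark}

\begin{example}\label{ex: c.i.}
Let $X\subset\proj^{2d+1}$ be the intersection of $d+1$ quadrics with algebraically independent coefficients.
It is a Calabi--Yau variety of dimension $d$.
Smooth complete intersections of this type exist over $\bar{\mathbb{F}}_{2}$.
Lift the coefficients of one of them to algebraically independent Witt vectors, and embed $W(\bar{\mathbb{F}}_{2})$ in $\C$ accordingly.
This gives a model of $X$ with a quadratic chart of size $2d+1$.
Apply Theorem \ref{main2} with $l=1$ and $f_{1}$ constant, and then Lemma \ref{lem: projective T}.
We obtain a smooth projective variety $T$ such that
\begin{equation*}
H^{k}_{nr}(T,\Z/2)\to H^{k}_{nr}(X\times T,\Z/2)
\end{equation*}
is not surjective for some $k\leq 2\log_{2}d+8$.
By contrast, $X\times T$ and $\proj^{2d+1}\times T$ have the same singular cohomology below degree $d$.
\end{example}

\begin{example}
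The Fermat hypersurface of dimension $d$ and odd degree $D\geq d+2$ is smooth over $\Z_{(2)}$ and has $p_{g}>0$.
Computing $x_{i}^{D}$ by repeated squaring gives a quadratic chart of size $O(d\log D)$.
So the conclusion of Example \ref{ex: c.i.} holds for it with $k=O(\log d+\log\log D)$.
\end{example}

\end{document}
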